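\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Lazy zombies on planar graphs and on graphs of given treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lazy zombie is a pursuer on a graph that, in each round, either waits or takes one step along a shortest path to the survivor. Bose, De Carufel and Shermer proved that two lazy zombies win on every outerplanar graph. They gave upper bounds that grow with the order $n$ for planar graphs, graphs of bounded treewidth and graphs with an excluded minor, and they asked for tighter bounds. We show that planar graphs may require $\Omega(n^{1/17})$ lazy zombies, although three cops always suffice. For the other two families we find the exact order of the worst case. It is $\Theta(w\log(n/w))$ for treewidth at most $w$, whenever $6\le w\le n/2$, and it is $\Theta(\sqrt n)$ for graphs with no $K_h$ minor, for each fixed $h\ge 6$. In particular, the analogue of Meyniel's conjecture fails for lazy zombies.
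\end{abstract}

\maketitle

\section{Introduction}

Several versions of Cops and Robbers are obtained by weakening the cops. One may let only one of them move in each round~\cite{BBKP}, make them slower than the robber~\cite{FKL}, or take away their choice of route. The last restriction leads to Zombies and Survivors, in which every pursuer must step along a shortest path to the evader. Ties between such paths are broken at random in the version of Bonato, Mitsche, P\'erez-Gim\'enez and Pra\l{}at~\cite{BMPP}, and by the pursuers in the version of Fitzpatrick, Howell, Messinger and Pike~\cite{FHMP}. The book~\cite{BN} is a general introduction to these games.

\bigskip

We study the more powerful \emph{lazy zombies} of Bose, De Carufel and Shermer~\cite{BDS}. The game is played with perfect information on a connected graph $G$. First $k$ zombies choose their starting vertices, and then the survivor chooses his. In every round, each zombie either waits or moves to a neighbour that is strictly closer to the survivor. After that, the survivor waits or moves to any neighbour. The zombies cooperate, and they win if one of them ever shares a vertex with the survivor. The least $k$ for which they can force a win is the \emph{lazy zombie number} $z_L(G)$. It is at least the cop number $c(G)$.

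The right to wait makes a large difference. On a cycle, any number of ordinary zombies that start at one vertex may chase the survivor forever. Of two lazy zombies, one can stand still while the other drives the survivor into it. More generally, a lazy zombie that follows the survivor can stop and block any vertex he has visited. Accordingly, there are outerplanar graphs on which linearly many ordinary zombies are needed, while two lazy zombies win on every outerplanar graph~\cite{BDS}.

The main upper bound of~\cite{BDS} states that every connected graph $G$ satisfies
\begin{equation}\label{eq:td}
z_L(G)\le \operatorname{td}(G).
\end{equation}
Here the \emph{treedepth} $\operatorname{td}(G)$ is the least number of levels in a rooted forest on $V(G)$ such that every edge of $G$ joins a vertex to one of its ancestors. For graphs of order $n$, Bose et al.\ deduced the bounds $O(\sqrt n)$ in the planar case, $O(w\log n)$ for treewidth $w$, and $O(h\sqrt{hn})$ when $K_h$ is excluded as a minor. They left open the problem of finding tighter upper bounds. The cop number suggests that much more could be true: it is at most $3$ on planar graphs~\cite{AF} and at most $w/2+1$ for treewidth $w$~\cite{JKT}. To our knowledge, it was not even known whether $z_L$ is bounded on planar graphs or on graphs of bounded treewidth. We show that it is unbounded on both.

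Our starting point is the survivor's strategy on toroidal grids in~\cite{BMPP}. There he makes long straight runs and deals with the zombies as they arrive, so that each newcomer joins a harmless queue behind him. That argument needs the arrivals to be well separated in time, and the randomness of the zombies provides the separation. Lazy zombies choose when to arrive, and may leave the queue whenever they like. We therefore design graphs whose shortest paths keep putting them back behind the survivor.

\bigskip

We begin in Section~\ref{sec:apex} with apex graphs. Theorem~\ref{thm:apex} shows that the bound $O(\sqrt n)$ for graphs with an excluded minor is attained. In Section~\ref{sec:tw}, Theorem~\ref{thm:tw} determines the order of the largest lazy zombie number in terms of $n$ and the treewidth. It yields graphs with $z_L(G)=\Omega(n)$, whereas Erde~\cite{Erde} recently proved that $c(G)=O(n^{3/4}\log n)$ for all connected graphs. Planar graphs are the most delicate case and are treated in Section~\ref{sec:planar}, where Theorem~\ref{thm:planar} gives the lower bound $\Omega(n^{1/17})$. This rules out any subpolynomial upper bound, but it does not determine the exponent.

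\bigskip

We need one standard consequence of expansion. There is a constant $\gamma>0$ such that, for every power of two $m\ge 1$, some graph $B_m$ with $m$ vertices and maximum degree at most $3$ satisfies
\begin{equation}\label{eq:giant}
|X|<\gamma m\quad\Longrightarrow\quad B_m-X\text{ has a component with more than $m/2$ vertices.}
\end{equation}
Indeed, by~\cite{Bol} there is $\varepsilon>0$ such that, for all large even $m$, some cubic graph of order $m$ has at least $\varepsilon|S|$ edges leaving every set $S$ of at most $m/2$ vertices. If $|X|\le m/4$ and the conclusion of~\eqref{eq:giant} fails, then some union of components has between $m/4$ and $m/2$ vertices, and so $3|X|\ge\varepsilon m/4$. For the finitely many remaining values of $m$, let $B_m$ be a path and decrease $\gamma$ until $\gamma m\le 1$.

\bigskip

We follow~\cite{Diestel} for graph-theoretic terminology, and write $\dist$ for graph distance. Unless stated otherwise, a position of the game is observed at the start of a round, when the zombies are about to move. A position is \emph{safe} if every zombie is at distance at least $2$ from the survivor. He wins if he can keep the position safe forever.

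\section{Apex graphs}\label{sec:apex}

A graph is \emph{apex} if it can be made planar by deleting one vertex. Such a graph has no $K_6$ minor. This is the simplest of our cases, and it introduces a construction that we use again in the next section.

\begin{theorem}\label{thm:apex}
For every $m\ge 2$ there is a connected apex graph $G$ with at most $18m^2$ vertices and $z_L(G)\ge\lfloor m/2\rfloor$. Hence, for each fixed $h\ge 6$, the largest lazy zombie number of a connected $K_h$-minor-free graph with at most $n$ vertices is $\Theta(\sqrt n)$.
\end{theorem}

The constructions against ordinary zombies in~\cite{BBBLN,BDS} funnel all zombies through a central vertex. We use a central vertex too, but connect it to every place the survivor may visit.

Given a graph $\Gamma$, replace each edge by a path of length $5$, and call the resulting graph the \emph{ground}. Add a vertex $o$, the \emph{hub}. For each ground vertex $p$, add a vertex $\hat p$ adjacent to $p$ and to $o$. This gives a connected graph $\Gamma^*$ with $2|V(\Gamma)|+8|E(\Gamma)|+1$ vertices. The survivor will always stay on the ground.

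A zombie on $p$ or on $\hat p$ has \emph{site} $p$, and a zombie on the hub has no site. If the site is a vertex of $\Gamma$, then the zombie \emph{marks} that vertex. If the site is inside a subdivided edge, then the zombie marks both ends of that edge. Thus $k$ zombies mark at most $2k$ vertices of $\Gamma$, and the position is safe whenever the survivor stands on an unmarked vertex of $\Gamma$.

\begin{lemma}\label{lem:hub}
Suppose that the position in $\Gamma^*$ is safe, that the survivor is on $v_0$, and that $v_0v_1\cdots v_r$ is a path in $\Gamma$ on which $v_1,\dots,v_r$ are unmarked. If he walks along this path without waiting, then the position stays safe. When he reaches $v_r$, every marked vertex either lies on the path or was marked at the start.
\end{lemma}

\begin{proof}
If two ground vertices are at distance $d$ in the ground, then they are at distance $\min\{d,4\}$ in $\Gamma^*$. So when the survivor is on a ground vertex $s$, a zombie can change its site in only three ways. It may lose its site by moving to the hub. It may move from the hub to $\hat s$. Or it may take the first step of a ground path of length at most $4$ to $s$.

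Let $P$ be the ground path corresponding to $v_0\cdots v_r$. The \emph{trail} is the part of $P$ that the survivor has visited so far, including his current vertex. Call the site of a zombie \emph{old} if it is the same vertex of $\Gamma$, or lies inside the same subdivided edge, as the site of that zombie at the start. An old site is not one of $v_1,\dots,v_r$, and is not inside an edge incident with any of them.

We claim that every site is always old or on the trail. Only the third kind of change needs checking. A ground path that leaves $P$ and returns to it has length at least $5$. Hence a zombie on the trail can only step along $P$ towards the survivor, and it stays on the trail. Next, consider an old site that is off $P$ but joined to $P$ by a ground path of length at most $4$. This site lies inside an edge incident with $v_0$, and the path enters $P$ at $v_0$. After one step the site is either still old or equal to $v_0$. This proves the claim, and with it the statement about marked vertices.

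Now suppose that a round starts in a safe position, and that the survivor then steps from $s$ to the next vertex $s'$ of $P$. No zombie has reached $s$. Neither $s'$ nor any of its other ground neighbours is an old site or belongs to the trail up to $s$. So no zombie is on $s'$ or adjacent to it, and the next position is safe.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apex}]
Let $\Gamma$ be the $m\times m$ grid and let $G=\Gamma^*$. Then $G-o$ is planar, and $G$ has at most $18m^2$ vertices. Suppose that there are $k\le (m-2)/2$ zombies. At all times, at least two rows and at least two columns of $\Gamma$ have no marked vertex.

The survivor starts in such a column. He repeatedly returns to the following situation: the position is safe, he is on a vertex of $\Gamma$, and no other vertex of his column is marked. From this situation he chooses a row and a column that have no marked vertex and differ from his own. He walks along his column to the chosen row, and then along that row to the chosen column. This path meets the chosen column only in its last vertex, so Lemma~\ref{lem:hub} shows that the situation is restored. Therefore $z_L(G)\ge\lfloor m/2\rfloor$. The matching upper bound is the one from~\cite{BDS} quoted in the introduction.
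\end{proof}

\section{Graphs of given treewidth}\label{sec:tw}

We next show that the logarithmic factor in the treewidth bound is needed, and find its correct form for the whole range of the treewidth.

\begin{theorem}\label{thm:tw}
Let $6\le w\le n/2$. The largest lazy zombie number of a connected graph with at most $n$ vertices and treewidth at most $w$ is $\Theta(w\log(n/w))$, with absolute implied constants. In particular, it is $\Theta(\log n)$ for each fixed $w\ge 6$, and it is $\Theta(n)$ when the treewidth is unrestricted.
\end{theorem}

For the lower bound, fix a power of two $m$ and an integer $h\ge 1$, and take a complete binary tree of depth $h$. Give each node $v$ other than the root two \emph{blocks} $D_v$ and $U_v$, each a copy of the graph $B_m$ from~\eqref{eq:giant}. To \emph{link} two blocks is to join their corresponding vertices by a perfect matching. We link
\begin{enumerate}
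\item $D_v$ to $D_u$, and $U_v$ to $U_u$, whenever $u$ is a child of a non-root node $v$;
\item $U_v$ to $D_{v'}$, whenever $v$ and $v'$ are siblings; and
\item $D_v$ to $U_v$, whenever $v$ is a leaf.
\end{enumerate}
The survivor will descend through the blocks $D_v$ and climb through the blocks $U_v$. His way back up is then a route that he has not yet exposed to the zombies. Let $\Gamma_{m,h}$ consist of $h$ disjoint copies of the graph just described.

\begin{lemma}\label{lem:tree}
We have $z_L(\Gamma_{m,h}^*)\ge\gamma mh/2$.
\end{lemma}

\begin{proof}
Suppose that there are $k<\gamma mh/2$ zombies. Whenever the survivor is on a vertex $x$ of $\Gamma_{m,h}$, let $X$ be the set of marked vertices other than $x$. A set of vertices is \emph{light} if it contains fewer than $\gamma m$ vertices of $X$. By~\eqref{eq:giant}, deleting $X$ from a light block leaves a component with more than $m/2$ vertices, which we call its \emph{giant}. The giants of two linked light blocks are joined by an edge.

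Let us count each node among its own ancestors. The survivor repeatedly returns to the following situation.
\begin{enumerate}
\item[$(*)$] The position is safe. For some leaf $\ell$, the block $U_v$ is light for every non-root ancestor $v$ of $\ell$, and the survivor is in the giant of $U_\ell$.
\end{enumerate}
At the start, one of the $h$ copies has fewer than $\gamma m$ marked vertices. He establishes $(*)$ by starting on a suitable unmarked vertex of this copy, and he never leaves it.

Suppose that $(*)$ holds. The \emph{region} of a node is the union of the blocks of that node and of all its descendants. The siblings of the $h$ non-root ancestors of $\ell$ have pairwise disjoint regions. Since $|X|<\gamma mh$, some ancestor $v$ of $\ell$ has a sibling $v'$ whose region is light. Choose a leaf $\ell'$ in the subtree rooted at $v'$. In the sequence
\[
U_\ell,\ \dots,\ U_v,\ D_{v'},\ \dots,\ D_{\ell'},\ U_{\ell'},
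\]
which follows the tree up from $\ell$ and then down to $\ell'$, all blocks are light and consecutive blocks are linked. So the union of their giants contains a path $P$ from $x$ to a vertex $x'$ of $U_{\ell'}$ that meets $U_{\ell'}$ only in $x'$. The survivor walks along $P$. By Lemma~\ref{lem:hub} he stays safe, and the new set $X'$ of marked vertices other than $x'$ is contained in $X\cup V(P)$.

Let $u$ be a non-root ancestor of $\ell'$. Either $u$ is a proper ancestor of $v$, or $U_u$ lies in the region of $v'$. In both cases $U_u$ was light, and $P$ contains no vertex of $U_u$ except possibly $x'$. Hence $X'\cap U_u\subseteq X\cap U_u$, and $U_u$ is still light. In particular, the giant of $U_{\ell'}$ has not lost any vertex, so it still contains $x'$. Thus $(*)$ holds again, and the survivor can continue forever.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
A graph of treewidth at most $w$ has a set of at most $w+1$ vertices whose deletion leaves components of at most half its order~\cite{RS}. After $\lceil\log_2(n/w)\rceil$ rounds of such deletions, all components have at most $w$ vertices. The treedepth is therefore at most $(w+1)\lceil\log_2(n/w)\rceil+w$, and~\eqref{eq:td} gives the upper bound.

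For the lower bound, associate with each non-leaf node of the binary tree the bag formed by its own blocks and those of its two children. These bags show that $\Gamma_{m,h}$ has treewidth at most $6m-1$. Adding a vertex raises the treewidth by at most one, and subdividing edges cannot raise it above $6m$. So $\Gamma_{m,h}^*$ has treewidth at most $6m$. Since $\Gamma_{m,h}$ has bounded degree, $\Gamma_{m,h}^*$ has $O(mh2^h)$ vertices, which is at most $Cm4^h$ for an absolute constant $C$.

We may assume that $n\ge 4C$. Let $m$ be the largest power of two with $6m\le w$ and $4Cm\le n$, and let $h=\lfloor\log_4(n/(Cm))\rfloor\ge 1$. Then $m=\Omega(w)$ and $h=\Omega(\log(n/w))$, and Lemma~\ref{lem:tree} completes the proof.
\end{proof}

\section{Planar graphs}\label{sec:planar}

In a planar graph there is no room for a hub. Distant zombies travel through the survivor's territory, and they can approach him from the front. We show that he can nevertheless collect them behind him.

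\begin{theorem}\label{thm:planar}
For every $k\ge 1$ there is a connected planar graph $G$ with $O(k^{17})$ vertices and $z_L(G)>k$. Hence the largest lazy zombie number of a connected planar graph with at most $n$ vertices is $\Omega(n^{1/17})$.
\end{theorem}

The construction imitates a classical fact about pursuit curves in the plane (see~\cite{Nahin}). A pursuer that always aims at an equally fast evader, who runs along a straight line, ends up behind him unless it starts directly ahead. We build a planar graph whose shortest paths are straight enough for a version of this to hold.

Fix $k$, and set
\[
M=7000k,\qquad R=25M^4,\qquad T=3kR,\qquad \Lambda=200M^5,\qquad \delta=\frac1{4M^3}.
\]
We write $|\cdot|$ for Euclidean length. A \emph{direction} is an integer vector $d=(d_1,d_2)$ with $\max\{|d_1|,|d_2|\}=M$. Thus $M\le|d|\le\sqrt2M$. As the derivative of the arctangent on $[-1,1]$ lies between $1/2$ and $1$, the angle between cyclically consecutive directions lies between $1/(2M)$ and $1/M$.

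Let $Q=[-70T,70T]^2$. A \emph{track} is a line that passes through an integer point, is parallel to a direction, and meets $Q$ in a nontrivial segment. A \emph{junction} is a point of $Q$ on at least two tracks. The sides of $Q$ lie on tracks, so every track enters and leaves $Q$ at a junction. Every integer point inside $Q$ lies on a track of each direction.

We record two estimates. Write a track as $\{p+td:t\in\mathbb R\}$, where $p$ is an integer point and $d$ is a direction. It meets a track of direction $d'$ at a rational value of $t$ whose denominator is at most $|\det(d,d')|\le 2M^2$. Hence two junctions on one track are at least $M/(2M^2)^2=\delta$ apart. Also, an integer point that is not on this track is at least $1/|d|>\delta$ away from it.

The graph $G$ is drawn along the tracks inside $Q$. For each track, fix a unit vector $e$ parallel to it, and give each junction $p$ on it the label $\lfloor\Lambda\ip pe\rfloor$. Between consecutive junctions insert equally spaced vertices, so that the labels along the track are consecutive integers, and join consecutive vertices by edges. The label of every vertex $p$ on the track then lies in $(\Lambda\ip pe-1,\Lambda\ip pe]$. Consequently,
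\begin{equation}\label{eq:straight}
\text{the straight path from $u$ to $v$ on a track has $\Lambda|u-v|+\eta$ edges, where $|\eta|<1$.}
\end{equation}
Since $\Lambda\delta=50M^2$, every edge has Euclidean length at most $1.002/\Lambda$.

The graph $G$ is connected, and it is planar because every crossing of two tracks in $Q$ is a vertex. There are $O(M)$ directions, $O(MT)$ tracks for each direction, and $O(\Lambda T)$ vertices on each track. So $G$ has $O(M^2\Lambda T^2)=O(k^{17})$ vertices.

\begin{lemma}\label{lem:metric}
The graph $G$ has the following properties.
\begin{enumerate}
\item[(i)] If $e$ is a unit vector parallel to a direction, then $\dist(u,v)\ge\Lambda\ip{v-u}e-3$ for all vertices $u$ and $v$.
\item[(ii)] The straight path is the only shortest path between two vertices on a track.
\item[(iii)] If a closed half-plane bounded by a track contains both a zombie and the survivor, then it still contains the zombie after the zombie's move.
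\end{enumerate}
\end{lemma}

\begin{proof}
Split a path from $u$ to $v$ into its maximal straight pieces, and let $r$ be their number. By~\eqref{eq:straight}, a piece with displacement vector $x$ has at least $\Lambda|x|-1\ge\Lambda\ip xe-1$ edges. Call a piece \emph{oblique} if it joins two junctions and is not parallel to $e$. For an oblique piece,
\[
\Lambda|x|-\Lambda\ip xe\ \ge\ \Lambda\delta\Bigl(1-\cos\frac1{2M}\Bigr)\ \ge\ \frac{50M^2}{12M^2}\ >\ 4.
\]
So a path with $q$ oblique pieces has at least $\Lambda\ip{v-u}e-r+4q$ edges. All pieces other than the first and the last join junctions, and consecutive pieces are not parallel. Hence $q\ge\max\{0,(r-3)/2\}$, which gives (i).

For (ii), it suffices to consider a path that joins two distinct vertices $u,v$ of the track and otherwise avoids the track. Let $e$ point from $u$ to $v$. Now $r\ge2$, every piece joins two junctions, and the first and last pieces are oblique. So $q\ge r/2$, and the path has at least $\Lambda|u-v|+2$ edges. By~\eqref{eq:straight}, the straight path is shorter.

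A path that leaves the half-plane in (iii) and comes back contains a subpath of the kind just considered. Hence every shortest path from the zombie to the survivor stays in the half-plane, and (iii) follows.
\end{proof}

A \emph{run} starts at an integer point $a_0$ and has a direction $d$, its \emph{heading}. During the run the survivor walks along the track through the \emph{checkpoints} $a_i=a_0+id$, without waiting. We only consider runs that stay in the interior of $Q$, and we write $e=d/|d|$. If the survivor is at $s$ and a zombie is at $z\ne s$, then the \emph{range} of the zombie is $|z-s|$, and its \emph{bearing} is the angle in $[0,\pi]$ between $z-s$ and $e$. We call the zombie \emph{harmless} from some moment on if, whatever it does, its graph distance from the survivor is at least $2$ in every later position of the run.

The next two lemmas show that only zombies that are close and not behind the survivor, or almost directly ahead of him, pose any danger.

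\begin{lemma}\label{lem:behind}
Suppose that, at some checkpoint, a zombie is at graph distance at least $2$ from the survivor and has bearing at least $2\pi/3$. Then it is harmless from that moment on.
\end{lemma}

\begin{proof}
Let $a$ be the checkpoint, let $z$ be the vertex of the zombie, and let $s$ be the vertex reached by the survivor $t\ge1$ rounds later. It is enough to prove that $\dist(z,s)\ge t+2$. If a shortest path from $z$ to $s$ passes through $a$, then this follows from Lemma~\ref{lem:metric}(ii).

Otherwise, we claim that such a path contains a vertex $z'$ on the ray from $a$ through $z$ with $|z'-a|\ge\delta$. If $|z-a|\ge\delta$, take $z'=z$. If not, then $z$ lies on a track through the integer point $a$, strictly between $a$ and the next junction. The path must pass through that junction, and we take it as $z'$.

By the assumption on the bearing, $\ip{a-z'}e\ge\delta/2$. Lemma~\ref{lem:metric}(i) and~\eqref{eq:straight} now give
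\[
\dist(z,s)\ \ge\ \Lambda\ip{s-a}e+\Lambda\ip{a-z'}e-3\ \ge\ (t-1)+25M^2-3\ \ge\ t+2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:ahead}
Suppose that, at the start of a run, a zombie has range at least $R$ and bearing at least $\theta=200/M$. Then it is harmless throughout the run.
\end{lemma}

\begin{proof}
We divide the run into stages, in each of which the bearing grows while the range shrinks by at most a constant factor.

Suppose that the survivor is at a checkpoint $a$, and that the zombie is at $z$, with range $\rho\ge200M$ and bearing $\varphi\in[\theta,2\pi/3)$. Checkpoints are less than $0.01\rho$ apart, so we can choose $\lambda\in[0.1\rho,0.11\rho]$ such that $a'=a+\lambda e$ has the form $a_0+id$. The stage lasts until the survivor reaches $a'$ or the run ends. It takes fewer than $\Lambda\lambda+1$ rounds, in which the zombie travels a Euclidean distance of at most $1.01\lambda$. Throughout the stage, the range is therefore at least
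\begin{equation}\label{eq:range}
\rho-2.01\lambda\ \ge\ 0.778\rho,
\end{equation}
so the zombie does not become adjacent to the survivor.

Assume that he reaches $a'$, and let $\varphi^*$ be the angle between $z-a'$ and $e$. The triangle $aa'z$ has angle $\varphi^*-\varphi$ at $z$, and so the law of sines gives
\[
\varphi^*-\varphi\ \ge\ \sin(\varphi^*-\varphi)\ =\ \frac{\lambda\sin\varphi}{|z-a'|}.
\]
Choose a direction $b$ that points to the side of the run containing $z$ and makes an angle in $[\varphi^*-1/M,\varphi^*]$ with $e$. Consider the cone with apex $a'$ spanned by $b$ and $-e$. It is the intersection of two closed half-planes bounded by tracks, and it contains $z$ and the segment $aa'$. By Lemma~\ref{lem:metric}(iii), the zombie stays in this cone during the stage. Its range $\rho'$ and bearing $\varphi'$ at the end of the stage thus satisfy $\rho'\ge0.778\rho$ and $\varphi'\ge\varphi^*-1/M$.

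If $\varphi\le\pi/6$, then $|z-a'|\le\rho$ and $\sin\varphi\ge0.95\varphi$. Since $1/M\le0.005\varphi$, we obtain $\varphi'\ge1.09\varphi$. As $0.778\cdot1.09^3>1$, it follows that
\begin{equation}\label{eq:potential}
\rho'(\varphi')^3\ \ge\ \rho\varphi^3.
\end{equation}
If instead $\pi/6<\varphi<2\pi/3$, then $|z-a'|\le1.11\rho$ and $\sin\varphi\ge1/2$. In this case $\varphi'\ge\varphi+0.045-1/M\ge\varphi+0.04$.

Now perform stages one after another from the start of the run, for as long as the bearing is below $2\pi/3$. The bearing increases, so all stages of the first kind come before those of the second kind, of which there are at most $40$. By~\eqref{eq:range} and~\eqref{eq:potential}, the range at the end of each completed stage is at least
\[
0.778^{40}\cdot\frac{R\theta^3}{\pi^3}\ =\ \frac{0.778^{40}}{\pi^3}\cdot2\cdot10^8M\ >\ 200M.
\]
So the assumption on $\rho$ holds at the start of every stage. Either the run ends during a stage, or the bearing reaches $2\pi/3$ and Lemma~\ref{lem:behind} applies.
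\end{proof}

The survivor also needs a moment at which he can turn. The following lemma takes the place of the separation of arrival times in~\cite{BMPP}: once a zombie has come close, it soon falls into line, whether it waits or not.

\begin{lemma}\label{lem:gather}
Suppose that a zombie has range less than $R$ at the checkpoint $a_i$. Then, unless it has caught the survivor, it has bearing at least $3\pi/4$ at every checkpoint $a_j$ of the run with $j\ge i+2R/M$.
\end{lemma}

\begin{proof}
Choose two directions, one on each side of the heading, that make angles in $[3\pi/4,3\pi/4+1/M]$ with $e$. Let $K$ be the cone with apex $a_j$ that they span. It is the intersection of two closed half-planes bounded by tracks, and each of its sides makes an angle greater than $\pi/6$ with $-e$. Since $|a_j-a_i|\ge2R$, the cone contains the disc of radius $R$ about $a_i$, as well as the segment $a_ia_j$. By Lemma~\ref{lem:metric}(iii), the zombie is still in $K$ when the survivor reaches $a_j$.
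\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Call a position \emph{calm} if it is safe, the survivor is at an integer point, and every zombie has range at least $R$ or bearing at least $3\pi/4$ with respect to his current heading. One of the $k+1$ points $(3iR,0)$, where $0\le i\le k$, is at Euclidean distance at least $R$ from all the zombies. The survivor starts there, with an arbitrary heading. This position is calm, and he is at most $T$ from the origin.

From each calm position he turns and makes a new run. He turns through an angle in $[\pi/24,\pi/12]$, towards the side on which the origin lies, choosing either side if the origin is on his line of motion. This leaves at least $M/8-1>801k$ possible headings. Each zombie would have bearing less than $\theta$ for at most $801$ of them. He chooses a heading for which all bearings are at least $\theta$.

After the turn, every zombie of range less than $R$ has bearing at least $3\pi/4-\pi/12=2\pi/3$. By Lemmas~\ref{lem:behind} and~\ref{lem:ahead}, all zombies are harmless throughout the new run. By Lemma~\ref{lem:gather}, each zombie has both range less than $R$ and bearing less than $3\pi/4$ at no more than $2R/M$ checkpoints. Hence the position is calm at one of the checkpoints $a_1,\dots,a_{2kR/M+1}$. The survivor ends the run at the first such checkpoint. Its Euclidean length is at most $\sqrt2M(2kR/M+1)\le T$.

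It remains to check that he never meets the boundary of $Q$. We show that every run starts less than $69T$ from the origin. Call a run \emph{outer} if it starts at least $20T$ from the origin, and consider a maximal sequence of consecutive outer runs. The first of them starts less than $21T$ from the origin.

Let $\psi$ be the angle between the heading and the vector from the survivor to the origin. A turn replaces $\psi$ by an angle of at most $\max\{\psi-\pi/24,\ \pi/12\}$. During an outer run, $\psi$ changes by at most $\arcsin(1/20)<\pi/48$. So after at most $48$ runs of the sequence we have $\psi\le5\pi/48$, and this remains true for the rest of the sequence. From then on the survivor is moving closer to the origin. Thus every run starts less than $21T+48T=69T$ from the origin, and lies in the interior of $Q$.

The survivor therefore passes from one calm position to the next forever, through safe positions only, and $z_L(G)>k$.
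\end{proof}

We have not determined the exponent for planar graphs, which now lies between $1/17$ and $1/2$. It would be interesting to know whether the upper bound $O(\sqrt n)$, which is attained by apex graphs, can be improved by a polynomial factor in the plane.

\end{document}
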